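# The number of clusters of the Gaussian free field at the critical level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the level sets of the Gaussian free field on $\mathbb Z^d$, $d\ge3$. The mean number of clusters per site is known to be smooth away from the critical level $h_*$ and continuously differentiable at $h_*$. We prove that it is twice differentiable at $h_*$, with a Hölder continuous second derivative, in every dimension. We then obtain the leading fluctuations of the number of clusters in a large box at all levels, including $h_*$. The main tool is a polynomial bound on the two-arms event for a box, uniform in the level.

## 1. Introduction

Let $\varphi$ be the Gaussian free field on $\mathbb Z^d$, $d\ge3$. This is the centered Gaussian field whose covariance $g(x,y)$ is the Green function of the simple random walk. Given a level $h$, a site $x$ is open if $\varphi_x\ge h$ and closed otherwise. This model has a phase transition at a finite level $h_*$ [BLM, RS], and the transition is sharp [DGRS]. If $\mathcal C(0)$ is the open cluster of the origin, the mean number of clusters per site is
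$$\mu(h)=E\Big(\frac{1}{|\mathcal C(0)|}\,;\ 0\text{ is open}\Big).$$

For independent percolation, this function is the analogue of the free energy. Aizenman, Kesten and Newman [AKN] proved that it is continuously differentiable. A classical conjecture, proved by Kesten in the plane [Ke], says that it is twice differentiable at the critical point (see Chapter 9 of [Gr]).

For the free field, Panagiotis and Severo [PS] proved that cluster observables are analytic away from $h_*$. McAuley and Muirhead [MM] proved that the cluster density is $C^1$ on the whole line. They also showed that, at non-critical levels, the first two derivatives govern the leading fluctuations of the number of clusters. At the critical level, the existence of the second derivative and the limit theorems remained open. Our first result settles the question of the second derivative. We set
$$\delta=\frac{d-2}{(2d+4)(4d+1)},\qquad \beta=\frac{2\delta}{3d+2}.$$

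**Theorem 1.1.** *Let $d\ge3$. The function $\mu$ is twice continuously differentiable on $\mathbb R$. For every $\alpha<2\beta$, there exists $C$ such that*
$$\forall h,h'\in\mathbb R\qquad |\mu''(h)-\mu''(h')|\le C|h-h'|^\alpha .$$

In the language of critical exponents, the specific heat exponent is strictly negative. In three dimensions, we get any $\alpha<2/715$. This is certainly far from optimal, since Weinrib's prediction [We] combined with hyperscaling suggests a singular part of order $|h-h_*|^6$. Our arguments do not use, and do not decide, whether there is an infinite cluster at $h_*$.

To prove Theorem 1.1, we note that differentiating twice in $h$ the probability of a cluster costs a factor equal to its capacity. The theorem then follows from the estimate
$$\sup_{h}\,E\Big(\frac{\operatorname{cap}(\mathcal C(0))}{|\mathcal C(0)|}\,;\ n\le|\mathcal C(0)|<\infty\Big)\le \frac{C}{n^{\beta}}. \tag{1.1}$$
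The equilibrium measure of a single cluster gives mass at most $Cr^{d-2}$ to a box of radius $r$, which has about $r^d$ sites. So (1.1) holds as soon as a box of polynomial size is unlikely to meet two large clusters. This is our second result. We write $\Lambda(r)=[-r,r]^d\cap\mathbb Z^d$.

**Theorem 1.2.** *Let $d\ge3$. There exists $C$ such that, for all $h\in\mathbb R$ and $r,n\ge1$,*
$$P\big(\Lambda(r)\text{ meets two distinct clusters having at least }n\text{ sites}\big)\le C\,r^{3d}\,n^{-\delta}.$$

For $d=3$, the bound is $Cr^9n^{-1/130}$. For independent percolation, Cerf [Ce] obtained a polynomial two-arms bound for a box by comparing two arms issued from distant sites with two arms issued from neighboring sites. The latter are controlled by the method of [AKN, GGR]. We follow this scheme, and we measure the arms by their volume as Hutchcroft does in [Hu]. Cerf's comparison relies on the independence of the configuration outside two given clusters, which fails for the free field. We replace it by a covariance identity.

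Our third result concerns the number $N_R$ of clusters contained in $\Lambda(R)$. Let
$$S_1=\sum_{x\in\Lambda(R)}\varphi_x,\qquad S_2=\sum_{x\in\Lambda(R)}\big(\varphi_x^2-g(0,0)\big),$$
and let $\|\cdot\|$ be the $L^2$ norm.

**Theorem 1.3.** *Let $d\ge3$ and let $h$ be any level. As $R\to\infty$,*
$$\big\|N_R-E(N_R)+\mu'(h)S_1\big\|=o\big(R^{(d+2)/2}\big).$$
*If $d=3$, then*
$$\big\|N_R-E(N_R)+\mu'(h)S_1-\tfrac12\mu''(h)S_2\big\|=o(R^2).$$

Thus, if $\mu'(h)\neq0$, the variance of $N_R$ is of order $R^{d+2}$ and the limit is Gaussian. If $d=3$ and $\mu'(h)=0\ne\mu''(h)$, the variance is of order $R^4$. The limit is then a multiple of the limit of $S_2/R^2$, which is not Gaussian [DoM]. These two regimes of [MM] therefore extend to the critical level. We do not determine whether $\mu'(h_*)$ or $\mu''(h_*)$ vanishes, and in the remaining cases the theorem only bounds the variance. In [MM] the clusters of both signs are counted. By symmetry and addition, Theorems 1.1 and 1.3 also hold for that count, with $\mu(h)+\mu(-h)$ in place of $\mu(h)$.

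## 2. Notation and basic facts

Unless stated otherwise, the constants $c,C$ depend only on $d$. In particular, they do not depend on $h$. The cluster $\mathcal C(x)$ is empty if $x$ is closed. For $A\subset\mathbb Z^d$, we denote by $\overline A$ the union of $A$ and its neighbors.

For a finite set $K$ and $x\in K$, let $e_K(x)$ be the probability that the walk started at $x$ never returns to $K$. The capacity of $K$ is $\operatorname{cap}(K)=\sum_{x\in K}e_K(x)$. We use the following standard facts [LL]:

- $g(0,x)\sim c|x|^{2-d}$ as $x\to\infty$, and $\operatorname{cap}(\Lambda(r))\le Cr^{d-2}$.
- The capacity is increasing and subadditive, and $|K|^2/\sum_{x,y\in K}g(x,y)\le\operatorname{cap}(K)\le|K|$.
- The variable $M_K=\sum_{x\in K}e_K(x)\varphi_x$ has variance $\operatorname{cap}(K)$, and $E(M_K\varphi_y)$ is the probability that the walk started at $y$ visits $K$.

Since $g\ge0$, increasing events are positively correlated [Pi]. We refer to this as the FKG inequality.

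As a quadratic form, $g$ is at least half the identity. We can therefore split off an independent noise, as in [DGRS], and write $\varphi=\psi+Z/\sqrt2$. Here the $Z_x$ are i.i.d. standard Gaussian variables, and $\psi$ is an independent stationary Gaussian field with covariance $\tilde g(x,y)=g(x,y)-\frac12 1_{x=y}$. Note that $0\le\tilde g\le g$.

We write $P^\psi,E^\psi$ for conditioning on $\psi$. Under $P^\psi$ the sites are independent, and $x$ is open with a probability $p_x$ which satisfies
$$q_x:=\frac{\partial p_x}{\partial\psi_x}=\frac{e^{-(\psi_x-h)^2}}{\sqrt\pi},\qquad p_x(1-p_x)\le q_x\le1 .$$

Let $F$ be a function of the states of finitely many sites. Let $\Delta_xF$ be its value with $x$ open minus its value with $x$ closed. Then
$$\frac{\partial}{\partial\psi_x}E^\psi(F)=q_xE^\psi(\Delta_xF),\qquad \frac{d}{dh}E(F)=-\sum_xE(q_x\Delta_xF). \tag{2.1}$$
Differentiating the Cameron–Martin formula gives, for any finite linear combination $X$ of the values of $\varphi$,
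$$E(FX)=\sum_xE(X\varphi_x)\,E(q_x\Delta_xF). \tag{2.2}$$

## 3. The estimate on the derivatives

The next lemma controls all the derivatives that we need. The idea of passing to complex levels is taken from [PS].

**Lemma 3.1.** *Let $(A_i,B_i)$ be a finite family of pairs of disjoint finite sets with $\operatorname{cap}(A_i\cup B_i)\le s$. Let $w_i\ge0$ and*
$$\Phi(h)=\sum_iw_i\,P(\varphi\ge h\text{ on }A_i,\ \varphi<h\text{ on }B_i).$$
*Then, for every $j\ge1$,*
$$\sup_{\mathbb R}|\Phi^{(j)}|\le2\,j!\,s^{j/2}\sup_{\mathbb R}\Phi .$$

*Proof.* Let $K_i=A_i\cup B_i$ and let $\mathcal E_i(h)$ be the $i$-th event. Since $E(M_{K_i}\varphi_y)=1$ on $K_i$, the Cameron–Martin formula gives
$$\Phi(h+t)=\sum_iw_i\,E\Big(\exp\big(-tM_{K_i}-\tfrac12t^2\operatorname{cap}(K_i)\big)\,;\ \mathcal E_i(h)\Big). \tag{3.1}$$
The right-hand side is an entire function of $t$. Hence $\Phi$ extends to an entire function, and (3.1) holds for real $h$ and complex $t$. Taking $t$ purely imaginary, we get $|\Phi(h+t)|\le e^{s|t|^2/2}\Phi(h)$. We conclude with Cauchy's estimate on a circle of radius $s^{-1/2}$. ∎

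## 4. The main inequality

We now relate the two-arms event at a site to the capacity of large clusters.

**Definition 4.1.** Let $T_x(n)$ be the event that, once $x$ is declared closed, it is adjacent to two distinct clusters having at least $n$ sites each. These clusters may be infinite. We set
$$\tau(n)=\sup_hE\big(q_0\,;\,T_0(n)\big),\qquad \rho(n)=\sup_hE\Big(\frac{\operatorname{cap}(\overline{\mathcal C(0)})}{|\mathcal C(0)|}\,;\ n\le|\mathcal C(0)|<\infty\Big).$$

Below, $m$ and $s$ run over powers of $2$, with $m\ge1$. A finite connected set $A$ has *type* $(m,s)$ if $m\le|A|<2m$ and $s/2<\operatorname{cap}(\overline A)\le s$. Only types with $c\le s\le Cm$ occur. By Markov's inequality,
$$\sup_hP\big(\mathcal C(0)\text{ has type }(m,s)\big)\le\min\Big(1,\frac{4m\rho(m)}s\Big). \tag{4.1}$$

**Lemma 4.2.** *For any $n\ge1$,*
$$\tau(n)\le\frac1n+C\sum_m\frac{\sqrt{m\rho(m)}}{\max(n,m)} .$$

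*Proof.* Let $V=\Lambda(N)$ and $f(k)=\min(k/n,1)$. Let $F$ be the sum of $f(|A|)$ over the clusters $A$ of the configuration restricted to $V$, and let $\Phi(h)=E(F)$. We estimate $\Phi'$ in two ways.

Suppose that $x\in V$, declared closed, is adjacent to clusters of $V$ of sizes $k_1,\dots,k_l$. Then
$$\Delta_xF=f(1+k_1+\dots+k_l)-f(k_1)-\dots-f(k_l).$$
By subadditivity of $f$, this is at most $1/n$. It is at most $-1$ if two of the $k_i$ are at least $n$, which is the case when $x+\Lambda(n)\subset V$ and $T_x(n)$ occurs. By (2.1) and translation invariance,
$$\Phi'(h)\ge|\Lambda(N-n)|\,E\big(q_0;T_0(n)\big)-|V|/n. \tag{4.2}$$

On the other hand,
$$\Phi(h)=\sum_{A\subset V\text{ connected}}f(|A|)\,P\big(A\text{ is open},\ (\overline A\setminus A)\cap V\text{ is closed}\big).$$
We split this sum into groups and apply Lemma 3.1 to each group.

Consider first the sets with $\overline A\not\subset V$ and $m\le|A|<2m$. Clusters of this kind are disjoint and touch the boundary of $V$. Their number is therefore at most
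$$C\min(N^{d-1},N^d/m)\le CN^{d-1/2}/\sqrt m .$$
The relevant capacities are at most $Cm$, so the derivative of this group is at most $CN^{d-1/2}$ in absolute value. There are $O(\ln N)$ such groups.

Consider next the sets of type $(m,s)$ with $\overline A\subset V$. For these sets, the event in the sum says that $A$ is a cluster of $\mathbb Z^d$. Since $f(k)/k=1/\max(n,k)$, inequality (4.1) bounds this group, for every $h$, by
$$\frac{|V|}{\max(n,m)}\min\Big(1,\frac{4m\rho(m)}s\Big).$$
Differentiating multiplies this bound by at most $2\sqrt s$. Summing two geometric series, we have
$$\sum_s\sqrt s\,\min\Big(1,\frac{4m\rho(m)}s\Big)\le C\sqrt{m\rho(m)} .$$
Altogether,
$$|\Phi'(h)|\le CN^{d-1/2}\ln N+C|V|\sum_m\frac{\sqrt{m\rho(m)}}{\max(n,m)} .$$
We combine this with (4.2), divide by $|V|$ and let $N\to\infty$. ∎

The trivial bound $\rho\le2d+1$ gives a first estimate.

**Corollary 4.3.** *For any $n\ge1$, we have $\tau(n)\le C/\sqrt n$.*

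## 5. A lower bound for connections

Let $\theta_r$ be the probability that $0$ is joined by an open path to the inner boundary of $\Lambda(r)$. The next lemma and its proof are adapted from Lemma 6.1 of [Ce].

**Lemma 5.1.** *For any $h$, any $r\ge1$ and any $a,b\in\Lambda(r)$,*
$$P\big(a\leftrightarrow b\text{ in }\Lambda(2r)\big)\ge\big(\theta_r/|\Lambda(r)|\big)^{4d}.$$

*Proof.* Put $\eta=\theta_r/|\Lambda(r)|$ and let $0\le j\le r$. By a union bound, some boundary site $z$ of $\Lambda(j)$ satisfies $P(0\leftrightarrow z\text{ in }\Lambda(j))\ge\eta$. By symmetry, we may assume that its first coordinate is $j$. We reflect in the hyperplane $\{x_1=j\}$ and use the FKG inequality. With probability at least $\eta^2$, the origin is then joined to $(2j,0,\dots,0)$ inside the union of the boxes of radius $j$ centered at these two points. The same holds in every axis direction.

Choose $b'\in\Lambda(r)$ such that each coordinate of $b'-a$ is even and $|b'-b|_\infty\le1$. We go from $a$ to $b'$ by changing one coordinate at a time. Each of these $d$ moves is realized by an open path in $\Lambda(2r)$ with probability at least $\eta^2$. We then go from $b'$ to $b$ along a fixed path of at most $d+1$ sites of $\Lambda(r)$, each open with probability at least $\eta$. The FKG inequality gives the lower bound $\eta^{3d+1}\ge\eta^{4d}$. ∎

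## 6. Two arms from distant sites

Let $B(a,b,n)$ be the event that $a$ and $b$ belong to distinct clusters having at least $n$ sites each. We put $\gamma=(d-2)/(2d+4)$.

**Lemma 6.1.** *For any $h$, any $r,n\ge1$ and any $a,b\in\Lambda(r)$,*
$$P\big(a\leftrightarrow b\text{ in }\Lambda(2r)\big)\,P\big(B(a,b,n)\big)\le Cr^dn^{-\gamma}.$$

*Proof.* Let $\ell=\lfloor n^{1/(d+2)}\rfloor$. If $\ell<4r$, then $r^dn^{-\gamma}\ge c$ and there is nothing to prove. We assume that $\ell\ge4r$.

Let $V$ be a box containing $\Lambda(\ell)$. Let $A=\{a\leftrightarrow b\text{ in }\Lambda(2r)\}$, and let $B$ be the event $B(a,b,n)$ for the configuration restricted to $V$. For $y\in V$, let $J_y$ be the event that, once $y$ is declared closed, $B$ occurs and the clusters of $a$ and $b$ in $V$ are both adjacent to $y$. Opening a site can destroy $B$ only by merging these two clusters. Therefore
$$0\le\Delta_x1_A\le1_{x\in\Lambda(2r)},\qquad -\Delta_y1_B\le1_{J_y}. \tag{6.1}$$

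The events $A$ and $B$ are disjoint, so
$$P(A)P(B)=-\operatorname{Cov}(1_A,1_B)=-E\big(\operatorname{Cov}^\psi(1_A,1_B)\big)-\operatorname{Cov}\big(P^\psi(A),P^\psi(B)\big).$$

For the first term, we order the sites of $V$ and let $\mathcal F_x$ be generated by the states of the sites preceding $x$. The orthogonality of martingale increments and (6.1) give
$$-\operatorname{Cov}^\psi(1_A,1_B)=-\sum_xp_x(1-p_x)\,E^\psi\Big(E^\psi(\Delta_x1_A|\mathcal F_x)\,E^\psi(\Delta_x1_B|\mathcal F_x)\Big)\le\sum_{x\in\Lambda(2r)}q_xP^\psi(J_x).$$

For the second term, we apply the Gaussian interpolation formula
$$\operatorname{Cov}\big(F(\psi),G(\psi)\big)=\int_0^1\sum_{x,y}\tilde g(x,y)\,E\big(\partial_xF(\psi)\,\partial_yG(\psi^t)\big)\,dt$$
to $F(\psi)=P^\psi(A)$ and $G(\psi)=P^\psi(B)$. Here $\psi^t=t\psi+\sqrt{1-t^2}\,\psi'$, where $\psi'$ is an independent copy of $\psi$. By (2.1) and (6.1),
$$0\le\partial_xF\le1_{x\in\Lambda(2r)},\qquad -\partial_yG\le q_yP^\psi(J_y).$$
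Now $\tilde g\ge0$, the field $\psi^t$ has the law of $\psi$, and $g(x,x)\ge1$. Adding the two terms, we obtain
$$P(A)P(B)\le2\sum_{x\in\Lambda(2r)}\ \sum_{y\in V}g(x,y)\,E(q_y;J_y). \tag{6.2}$$

Fix $x\in\Lambda(2r)$. We treat first the sites $y\notin\Lambda(\ell)$, using a capacity bound on influences in the spirit of [DeM]. Let $u(y)$ be the probability that the walk started at $y$ visits $\Lambda(\ell)$. By the strong Markov property, $g(x,y)\le C\ell^{2-d}u(y)$ for these sites. On $J_y$, the site $y$ is pivotal for the increasing event $H=\{a\leftrightarrow b\text{ in }V\}$. Applying (2.2) with $X=M_{\Lambda(\ell)}$, we get
$$\sum_{y\in V}u(y)E(q_y;J_y)\le E\big(1_HM_{\Lambda(\ell)}\big)\le\sqrt{\operatorname{cap}(\Lambda(\ell))}\le C\ell^{(d-2)/2}.$$
These sites thus contribute at most $C\ell^{-(d-2)/2}$ to the inner sum in (6.2), uniformly in $V$.

We now let $V$ increase to $\mathbb Z^d$. If $B(a,b,n)$ occurs, then $B$ occurs for all large $V$. If $J_y$ occurs for arbitrarily large $V$, then $T_y(n)$ occurs. Moreover $\sum_{y\in\Lambda(\ell)}g(x,y)\le C\ell^2$. Fatou's lemma yields
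$$P(A)\,P\big(B(a,b,n)\big)\le Cr^d\big(\ell^2\tau(n)+\ell^{-(d-2)/2}\big).$$
By Corollary 4.3 and the choice of $\ell$, both terms in the parenthesis are at most $Cn^{-\gamma}$. ∎

*Proof of Theorem 1.2.* The bound is trivial if $n\le|\Lambda(r)|$, so we assume that $n>|\Lambda(r)|$. Let $a,b\in\Lambda(r)$. On $B(a,b,n)$, the cluster of $a$ leaves $a+\Lambda(r)$, whence $P(B(a,b,n))\le\theta_r$. Lemmas 5.1 and 6.1 give
$$P\big(B(a,b,n)\big)^{4d+1}\le\theta_r^{4d}\,P\big(B(a,b,n)\big)\le Cr^{4d^2+d}n^{-\gamma}.$$
Since $\delta=\gamma/(4d+1)$, this says that $P(B(a,b,n))\le Cr^dn^{-\delta}$. It remains to sum over $a$ and $b$. ∎

## 7. Control on the capacity of the clusters

We next use Theorem 1.2 to improve the trivial bound on $\rho$. As in Section 8 of [Ce], we distinguish boxes according to whether they meet two large clusters.

**Proposition 7.1.** *For any $n\ge1$,*
$$\rho(n)\le Cn^{-\beta},\qquad \tau(n)\le Cn^{-(1+\beta)/2}.$$

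*Proof.* Let $w(x)=e_{\mathcal C(x)}(x)$ if $n\le|\mathcal C(x)|<\infty$, and $w(x)=0$ otherwise. By translation invariance,
$$E(w(0))=E\Big(\frac{\operatorname{cap}(\mathcal C(0))}{|\mathcal C(0)|}\,;\ n\le|\mathcal C(0)|<\infty\Big).$$
For any finite set $A$ and any $x\in A\cap\Lambda(r)$, we have $e_A(x)\le e_{A\cap\Lambda(r)}(x)$. So if $\Lambda(r)$ meets at most one cluster with at least $n$ sites, then
$$\sum_{x\in\Lambda(r)}w(x)\le\operatorname{cap}(\Lambda(r))\le Cr^{d-2}.$$
In any case, this sum is at most $|\Lambda(r)|$. Taking expectations and using Theorem 1.2, we obtain
$$E(w(0))\le Cr^{-2}+Cr^{3d}n^{-\delta}.$$
The choice $r=\lceil n^{\delta/(3d+2)}\rceil$ proves (1.1).

The set $\overline A$ is a union of $2d+1$ translates of $A$, so $\operatorname{cap}(\overline A)\le(2d+1)\operatorname{cap}(A)$. This gives the bound on $\rho$. Inserting it into Lemma 4.2 gives the bound on $\tau$. ∎

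## 8. Proof of Theorem 1.1

Let
$$\mu_{m,s}(h)=E\Big(\frac1{|\mathcal C(0)|}\,;\ \mathcal C(0)\text{ has type }(m,s)\Big),\qquad \mu_m=\sum_s\mu_{m,s},$$
so that $\mu=\sum_m\mu_m$. Each $\mu_{m,s}$ is a finite sum of the form considered in Lemma 3.1. By (4.1), it is bounded by $4\rho(m)/s$. Hence
$$\sup|\mu_{m,s}^{(j)}|\le C\,s^{j/2-1}\rho(m),\qquad j=1,2,3.$$
We sum over the powers of two $s$ between $c$ and $Cm$ and use Proposition 7.1:
$$\sup|\mu_m'|\le Cm^{-\beta},\qquad \sup|\mu_m''|\le Cm^{-\beta}\ln(2m),\qquad \sup|\mu_m'''|\le Cm^{1/2-\beta}.$$
Since $m$ runs over powers of two, the series of first and second derivatives converge uniformly. Thus $\mu$ is of class $C^2$.

For $0<\alpha<2\beta$, the last two bounds give
$$|\mu_m''(h)-\mu_m''(h')|\le Cm^{-\beta}\ln(2m)\min\big(1,\sqrt m\,|h-h'|\big)\le Cm^{\alpha/2-\beta}\ln(2m)\,|h-h'|^\alpha .$$
This is summable in $m$, and the theorem follows. ∎

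## 9. Proof of Theorem 1.3

Let $\Pi_j$ be the projection on the $j$-th Wiener chaos of $\varphi$, and let $\Pi_{\ge j}=\sum_{i\ge j}\Pi_i$ (see [Ja]). We treat $\Pi_1N_R$ and $\Pi_{\ge2}N_R$ separately.

**Lemma 9.1.** *We have $\|\Pi_1N_R+\mu'(h)S_1\|\le CR^{(d+1-\beta)/2}$.*

*Proof.* The variable $N_R$ depends only on the sites of $\Lambda(R+1)$. By (2.2),
$$\Pi_1N_R=\sum_{y\in\Lambda(R+1)}c_R(y)\varphi_y,\qquad c_R(y)=E(D_y),\qquad D_y=q_yE^\psi(\Delta_yN_R).$$
Let $k_y$ be the number of clusters adjacent to $y$ once $y$ is declared closed. Put
$$D_y^\infty=q_yE^\psi(1-k_y),\qquad c_\infty(h)=E(D_0^\infty).$$
All these variables are bounded by $C$.

Let $j(y)=R+1-|y|_\infty$. For $y\in\Lambda(R)$, we have $\Delta_yN_R=1-k_y$ unless at least two of the $k_y$ clusters are not contained in $\Lambda(R)$. In that case $T_y(j(y))$ occurs. By Proposition 7.1, for all $y\in\Lambda(R+1)$,
$$E|D_y-D_y^\infty|\le C\big(1+j(y)\big)^{-(1+\beta)/2}. \tag{9.1}$$
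Together with (2.1), this shows that the derivative in $h$ of $E(N_R)/|\Lambda(R)|$ converges uniformly to $-c_\infty$. Since $E(N_R)/|\Lambda(R)|$ converges to $\mu$, we conclude that $c_\infty=-\mu'$.

By (9.1), the coefficient of $\varphi_y$ in $\Pi_1N_R+\mu'(h)S_1$ is at most $C(1+j(y))^{-(1+\beta)/2}$ in absolute value. Each layer $\{y:j(y)=j\}$ is the boundary of a box, so the sum of $g(x,y)$ over pairs of its sites is at most $CR^d$. The triangle inequality gives the bound
$$CR^{d/2}\sum_{j=0}^{R+1}(1+j)^{-(1+\beta)/2}\le CR^{(d+1-\beta)/2}.\qquad∎$$

**Lemma 9.2.** *We have $\|\Pi_{\ge2}N_R\|^2=o(R^{d+2})$.*

*Proof.* Let $W=N_R-\sum_yc_R(y)\varphi_y$, whose variance is $\|\Pi_{\ge2}N_R\|^2$. By the Efron–Stein inequality, $\operatorname{Var}^\psi(W)\le CR^d$. The derivative of $E^\psi(W)$ with respect to $\psi_y$ is $D_y-E(D_y)$. The Gaussian Poincaré inequality therefore gives
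$$\operatorname{Var}(W)\le CR^d+\sum_{x,y\in\Lambda(R+1)}\tilde g(x,y)\operatorname{Cov}(D_x,D_y).$$
The covariance of $\psi$ tends to zero, so $\psi$ is mixing and $\operatorname{Cov}(D_x^\infty,D_y^\infty)\to0$ as $|x-y|\to\infty$.

Fix $\varepsilon>0$. By (9.1), there is $L$, independent of $R$, such that $|\operatorname{Cov}(D_x,D_y)|\le\varepsilon$ whenever $|x-y|$, $j(x)$ and $j(y)$ all exceed $L$. These pairs contribute at most $C\varepsilon R^{d+2}$. The other pairs contribute at most $CL^2R^d+CLR^{d+1}$. ∎

Lemmas 9.1 and 9.2 prove the first statement of the theorem. From now on $d=3$. In view of Lemma 9.1, it remains to show that
$$\big\|\Pi_{\ge2}N_R-\tfrac12\mu''(h)S_2\big\|=o(R^2). \tag{9.2}$$
We need a correlation bound. It is essentially contained in [PR], and we include a proof.

**Lemma 9.3.** *Let $K,K'$ be cubes of side at most $r$, at sup-norm distance $D\ge1$. Let $X,Y\in L^2$ be functions of $\varphi|_K$ and $\varphi|_{K'}$ respectively. Then, for $j\ge1$,*
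$$\big|E(\Pi_{\ge j}X\,\Pi_{\ge j}Y)\big|\le\min(1,Cr/D)^j\,\|X\|\,\|Y\| .$$

*Proof.* We may assume that $D\ge10r$. On the $i$-th chaos, conditional expectation acts as the $i$-th tensor power of its action on the first chaos ([Ja], Chapter 4). So it is enough to treat linear $X,Y$ and $j=1$.

Write $X=\sum_{x\in K}\lambda(x)\varphi_x$, and let $K^+$ be the $2r$-neighborhood of $K$. For finitely supported $v$, the Cauchy–Schwarz inequality gives $|\sum\lambda v|\le\|X\|\,\mathcal D(v)^{1/2}$, where $\mathcal D$ is the Dirichlet form of the walk.

Let $u$ be harmonic in $K^+$. Take $v=\chi u$, where $\chi$ equals $1$ on $K$, vanishes outside the $r$-neighborhood of $K$, and has gradient at most $1/r$. The interior gradient estimate for harmonic functions [LL] gives $\mathcal D(v)\le Cr\sup_{K^+}u^2$. Hence
$$\Big|\sum_x\lambda(x)u(x)\Big|\le C\sqrt r\,\|X\|\sup_{K^+}|u| .$$
With $u=g(y,\cdot)$, this gives $|E(X\varphi_y)|\le C\sqrt r\,\|X\|/D$ for $y\in(K')^+$. We conclude by applying the same inequality to $Y$ and to the function $y\mapsto E(X\varphi_y)$, which is harmonic in $(K')^+$. ∎

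We now prove (9.2). Let $r\ge1$ run over powers of two. A finite connected set has *scale* $r$ if its sup-norm diameter plus one lies in $[r,2r)$. Its *root* is its first site in the lexicographic order. Let $N_R^r$ and $\nu_r(h)$ be the contributions of the clusters of scale $r$ to $N_R$ and to $\mu(h)$.

A set of scale $r$ contains $r$ sites whose coordinates in some direction are distinct. The sum of $g$ over pairs of these sites is at most $Cr\ln(2r)$, so the set has capacity at least $cr/\ln(2r)$. By (1.1),
$$\sup\nu_r\le Cr^{-1-\beta}\ln(2r). \tag{9.3}$$
The closure of such a set has capacity at most $Cr$. By Lemma 3.1, the series $\sum_r\nu_r$ can be differentiated twice term by term, and $|\nu_r''|\le Cr^{-\beta}\ln(2r)$.

For $r\le2R+1$, we cover $\Lambda(R)$ with at most $C(R/r)^3$ disjoint cubes $Q$ of side $r$ from a grid. Let $F_Q$ be the number of clusters counted by $N_R^r$ whose root is in $Q$. It depends only on the field in a cube of side $7r$ containing $Q$. These clusters are disjoint and have at least $r$ sites each, so $F_Q\le Cr^2$. With (9.3), this gives
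$$E(F_Q^2)\le Cr^2\cdot r^3\nu_r(h)\le Cr^{4-\beta}\ln(2r).$$
Applying Lemma 9.3 with $j=2$ and summing over pairs of cubes, we get
$$\|\Pi_{\ge2}N_R^r\|^2\le C(R/r)^4\,r^{4-\beta}\ln(2r)=CR^4r^{-\beta}\ln(2r).$$
For $r>2R+1$ we have $N_R^r=0$. Also $\|S_2\|\le CR^2$. Therefore
$$R^{-2}\big\|\Pi_{\ge2}N_R^r-\tfrac12\nu_r''(h)S_2\big\|\le Cr^{-\beta/3}$$
uniformly in $R$, and the right-hand side is summable in $r$. By dominated convergence, it is enough to show that the left-hand side tends to zero for each fixed $r$.

Only finitely many sets $A$ of scale $r$ are rooted at $0$, and we treat them one at a time. Constants may now depend on $A$ and $h$. Let $Y$ be the indicator that $A$ is a cluster, and let $p_A(h)=E(Y)$. Then $\nu_r$ is the sum of the functions $p_A$. Write
$$\Pi_2Y=\sum_{y,z\in\overline A}b_{yz}:\!\varphi_y\varphi_z\!:,\qquad\text{where}\quad :\!\varphi_y\varphi_z\!:\ =\varphi_y\varphi_z-g(y,z).$$
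By (3.1) and Wick's formula,
$$p_A''(h)=E\Big(Y\big(M_{\overline A}^2-\operatorname{cap}(\overline A)\big)\Big)=2\sum_{y,z}b_{yz}.$$
Consequently,
$$U:=\Pi_{\ge2}Y-\tfrac12p_A''(h):\!\varphi_0^2\!:\ =\Pi_{\ge3}Y+\sum_{y,z}b_{yz}\big(:\!\varphi_y\varphi_z\!:-:\!\varphi_0^2\!:\big).$$

Let $U_x$ be the translate of $U$ by $x$. The two terms on the right lie in orthogonal chaoses. The first contributes $O(|x|^{-3})$ to $E(UU_x)$, by Lemma 9.3. By Wick's formula, the second contributes a fixed linear combination of terms equal to $g(0,x)^2(1+o(1))$, with coefficients summing to zero. Hence $E(UU_x)=o(|x|^{-2})$.

Let $I=\{x:x+A\subset\Lambda(R)\}$, which is a subset of $\Lambda(R)$. The previous estimate gives $\|\sum_{x\in I}U_x\|^2=o(R^4)$. Finally, $\Lambda(R)\setminus I$ has $O(R^2)$ sites, so the sum of $:\!\varphi_x^2\!:$ over this set has variance $O(R^3)$. Summing over the sets $A$ proves the claim for fixed $r$. This establishes (9.2) and Theorem 1.3. ∎

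## References

[AKN] M. Aizenman, H. Kesten and C. M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. *Comm. Math. Phys.* 111 (1987).

[BLM] J. Bricmont, J. L. Lebowitz and C. Maes. Percolation in strongly correlated systems: the massless Gaussian field. *J. Stat. Phys.* 48 (1987).

[Ce] R. Cerf. A lower bound on the two-arms exponent for critical percolation on the lattice. *Ann. Probab.* 43 (2015).

[DeM] V. Dewan and S. Muirhead. Upper bounds on the one-arm exponent for dependent percolation models. *Probab. Theory Related Fields* 185 (2023).

[DoM] R. L. Dobrushin and P. Major. Non-central limit theorems for non-linear functionals of Gaussian fields. *Z. Wahrsch. Verw. Gebiete* 50 (1979).

[DGRS] H. Duminil-Copin, S. Goswami, P.-F. Rodriguez and F. Severo. Equality of critical parameters for percolation of Gaussian free field level sets. *Duke Math. J.* 172 (2023).

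[GGR] A. Gandolfi, G. Grimmett and L. Russo. On the uniqueness of the infinite cluster in the percolation model. *Comm. Math. Phys.* 114 (1988).

[Gr] G. Grimmett. *Percolation*, 2nd ed. Springer, 1999.

[Hu] T. Hutchcroft. Locality of the critical probability for transitive graphs of exponential growth. *Ann. Probab.* 48 (2020).

[Ja] S. Janson. *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.

[Ke] H. Kesten. *Percolation Theory for Mathematicians*. Birkhäuser, 1982.

[LL] G. F. Lawler and V. Limic. *Random Walk: A Modern Introduction*. Cambridge University Press, 2010.

[MM] M. McAuley and S. Muirhead. Limit theorems for the number of sign and level-set clusters of the Gaussian free field. arXiv:2501.14707.

[PS] C. Panagiotis and F. Severo. Analyticity of Gaussian free field percolation observables. arXiv:2108.05294.

[Pi] L. D. Pitt. Positively correlated normal variables are associated. *Ann. Probab.* 10 (1982).

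[PR] S. Popov and B. Ráth. On decoupling inequalities and percolation of excursion sets of the Gaussian free field. arXiv:1307.2862.

[RS] P.-F. Rodriguez and A.-S. Sznitman. Phase transition and level-set percolation for the Gaussian free field. *Comm. Math. Phys.* 320 (2013).

[We] A. Weinrib. Long-range correlated percolation. *Phys. Rev. B* 29 (1984).
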